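\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EHF}{\mathcal{E}^{\mathrm{HF}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\subjclass[2020]{Primary: 35Q40; Secondary: 49S05, 81V55}
\keywords{Dirac-Fock equations, multiconfiguration methods, relaxation of
  constraints}

\begin{document}
\title[The direct method for the MCDF equations]{The multiconfiguration
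  Dirac-Fock equations by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The multiconfiguration Dirac-Fock (MCDF) equations describe correlated
  relativistic electrons in a molecule. Levitt solved them for large values
  of the speed of light through a min-max principle, and identified the
  nonrelativistic limit of the solutions. We give a short, self-contained
  proof of his theorems. In suitable coordinates, the orthonormality
  constraint of the min-max principle can be relaxed to an inequality, and
  the resulting problem is solved by weak lower semicontinuity. A single
  variation of the minimizer then shows that the orbitals are orthonormal,
  and bounds the Lagrange multipliers. No Palais-Smale sequence is used, nor
  any earlier existence theorem for a Hartree-Fock or Dirac-Fock model.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
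\tableofcontents

\section{Introduction}

The electrons of a heavy atom are both correlated and relativistic.
Hartree-Fock theory, in which the wave function is one Slater determinant and
the kinetic energy is $-\frac12\Delta$, misses both effects. The
multiconfiguration Dirac-Fock (MCDF) model accounts for the first by
superposing all the determinants that can be formed from $K$ orbitals, and
for the second by using the Dirac operator.

The nonrelativistic theory is well understood. Lieb and Simon \cite{LS77}
obtained Hartree-Fock minimizers by allowing the Gram matrix of the orbitals
to be smaller than the identity, and showing afterwards that no mass is lost.
Lions \cite{Lio87} constructed excited states from Palais-Smale sequences
carrying second-order information. The multiconfiguration case is due to Le
Bris \cite{LB94}, Friesecke \cite{Fri03a} and Lewin \cite{Lew04}.

With the Dirac operator the energy has no lower bound. Esteban and S\'er\'e
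\cite{ES99} overcame this for one determinant by exploiting concavity in the
directions of negative energy (see also \cite{BES06}), and treated the
nonrelativistic limit in \cite{ES01}. S\'er\'e \cite{Ser22} later gave a
simpler approach, in which the rest mass is subtracted and the constraints
are relaxed. It relies on a retraction onto a set of one-body density
matrices, and these do not determine the energy of a multiconfiguration
state.

The MCDF equations were solved by Levitt \cite{Lev13} in the weakly
relativistic regime, and we know of no other proof of his results. After
maximizing in the negative directions, he applies the Borwein-Preiss
principle to the reduced functional. He transfers the second-order
information so obtained to the original energy in order to locate the
approximate Lagrange multipliers, and concludes with a compactness theorem
for Palais-Smale sequences. The nonrelativistic limit calls for a second
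compactness theorem, taken from \cite{Lew04}.

In this paper, we show that the relaxation of Lieb and Simon applies to
Levitt's min-max principle, and makes these steps unnecessary. We recover all
the main results of \cite{Lev13}. Apart from textbook analysis, we only use
the inequalities of Hardy and Kato.

\section{Definitions}

We work in atomic units, and $c\ge1$ is the speed of light. The Dirac
operator on $L^2(\R^3,\C^4)$ is
\[
  D_c=-ic\,\alpha\cdot\nabla+c^2\beta,\qquad
  \alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
  \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
with $\sigma_k$ the Pauli matrices. We have $|D_c|=\sqrt{c^4-c^2\Delta}$, and
the positive and negative spectral projectors of $D_c$ are the Fourier
multipliers
\[
  P_c^\pm(\xi)=\frac12\Big(1\pm
  \frac{\alpha\cdot\xi/c+\beta}{\sqrt{1+|\xi|^2/c^2}}\Big).
\]
By dominated convergence, $P_c^+\to\frac12(1+\beta)$ strongly in $L^2$ and in
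$H^1$ as $c\to\infty$. We identify a two-spinor $\phi$ with the four-spinor
$\binom\phi0$.

The symbols $\norm\cdot$ and $\ip\cdot\cdot$ refer to $L^2$, the scalar
product being linear on the right. We set $p=\sqrt{1-\Delta}$,
$\norm u_{H^s}=\norm{p^su}$, and
\[
  E=H^{1/2}(\R^3,\C^4),\qquad E^\pm=P_c^\pm E .
\]

The nuclei are described by a nonnegative measure $\mu$ of finite mass $Z$,
with potential $V=-\mu\star|x|^{-1}$. The inequalities of Hardy and Kato
\cite{Kat66} state that
\[
  \norm{|x|^{-1}u}\le2\norm{\nabla u}\quad(u\in H^1),\qquad
  \ip u{|x|^{-1}u}\le\frac\pi2\ip u{\sqrt{-\Delta}\,u}\quad(u\in H^{1/2}).
\]
Translating and integrating them against a complex measure $\nu$, we obtain
a bound on the operator of multiplication by its potential:
\begin{equation}\label{coulomb}
  \norm{\nu\star|x|^{-1}}_{H^s\to H^{s-1}}\le2|\nu|(\R^3),\qquad
  s\in\{\tfrac12,1\}.
\end{equation}

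Let $N$ be the number of electrons, and $K\ge N$. A family of orbitals
$\Psi=(\psi_1,\dots,\psi_K)\in E^K$ is viewed as a column, on which
$K\times K$ matrices act. With $(\Gram\Psi)_{ij}=\ip{\psi_j}{\psi_i}$, we have
\[
  \Gram(A\Psi)=A(\Gram\Psi)A^*,\qquad \ip\Psi{A\Psi}=\tr(A\Gram\Psi).
\]
Inequalities between Hermitian matrices are those of quadratic forms. Let
\[
  S=\{a\in\C^{\binom KN}:|a|=1\},\qquad
  \Sigma=\{\Psi\in E^K:\Gram\Psi=1\}.
\]
We use the formalism of \cite{Lew04}. Given $a$, let $b$ be the antisymmetric
tensor such that $b_{i_1\dots i_N}=a_{i_1\dots i_N}/\sqrt{N!}$ for
$i_1<\dots<i_N$. The wave function associated with $(a,\Psi)$ is
$\sum b_{i_1\dots i_N}\psi_{i_1}\otimes\dots\otimes\psi_{i_N}$. For
$(a,\Psi)\in S\times\Sigma$, the expectation in this state of
$\sum_i(D_c+V)_{x_i}+\sum_{i<j}|x_i-x_j|^{-1}$ is
\begin{equation}\label{energy}
  \E(a,\Psi)=\ip\Psi{D_c\Gamma_a\Psi}+U(a,\Psi),\qquad
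  U(a,\Psi)=\ip\Psi{(V\Gamma_a+W_{a,\Psi})\Psi},
\end{equation}
where, with $\bk$ running over the remaining indices,
\[
  (\Gamma_a)_{ij}=N\sum_{\bk}\overline{b_{i\bk}}\,b_{j\bk},\qquad
  (W_{a,\Psi})_{ij}=\binom N2\sum_{r,l,\bk}\overline{b_{ir\bk}}\,b_{jl\bk}\,
  (\psi_r^*\psi_l)\star\frac1{|x|}.
\]
For $a\in S$ we have $0\le\Gamma_a\le1$ and $\tr\Gamma_a=N$. The eigenvalues
of $\Gamma_a$ are the occupation numbers.

We keep \eqref{energy} as a definition when $\Psi$ is not orthonormal. The
repulsion is always a sum of squares:
\begin{equation}\label{squares}
  \ip\Psi{W_{a,\Psi}\Psi}=\binom N2\sum_{\bk}\iint
  \Big|\sum_{j,l}b_{jl\bk}\,\psi_j(x)\otimes\psi_l(y)\Big|^2
  \frac{dx\,dy}{|x-y|}.
\end{equation}
By \eqref{coulomb}, $U$ is a continuous polynomial in $(a,\Psi)$ (polynomials
and derivatives are understood over $\R$). It does not depend on $c$, and
\begin{equation}\label{Ubound}
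  |U(a,\Psi)|\le C(1+\norm\Psi^2)\norm\Psi_E^2\qquad(a\in S).
\end{equation}

The critical points of $\E$ on $S\times\Sigma$ are the solutions of the MCDF
equations
\begin{align}
  H_{a,\Psi}\Psi&=\Lambda\Psi,\label{DF1}\\
  \mathcal H_\Psi a&=\eta a.\label{DF2}
\end{align}
Here $\Lambda$ is a Hermitian matrix and $\eta\in\R$. The Fock operator
$H_{a,\Psi}=(D_c+V)\Gamma_a+2W_{a,\Psi}$ satisfies
$\partial_\Psi\E(a,\Psi)[\Xi]=2\re\ip\Xi{H_{a,\Psi}\Psi}$, and
$\mathcal H_\Psi$ is the matrix of the Hermitian form $a\mapsto\E(a,\Psi)$.

Finally, the nonrelativistic energy $\EHF(a,\Phi)$ is obtained by replacing
$D_c$ with $-\frac12\Delta$ in \eqref{energy}. We set
\[
  I^K=\inf\{\EHF(a,\Phi):a\in S,\ \Phi\in H^1(\R^3,\C^2)^K,\ \Gram\Phi=1\},
\]
with the convention $I^{N-1}=+\infty$.

\section{Strategy of proof}

Throughout, $N<Z+1$, and $\gamma>0$ is such that the compact set
\[
  S_\gamma=\{a\in S:\Gamma_a\ge\gamma\}
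\]
is not empty. We write $I^K_\gamma$ for the infimum $I^K$ restricted to
$a\in S_\gamma$. Constants denoted by $C$, and the meaning of ``$c$ large'',
depend only on $N$, $K$, $\mu$ and $\gamma$.

Let $\Sigma^+=\Sigma\cap(E^+)^K$ and $g(\Psi)=(\Gram\Psi)^{-1/2}\Psi$.
Levitt's variational principle is
\begin{equation}\label{minmax}
  I_{c,\gamma}=\inf_{a\in S_\gamma,\ \Psi^+\in\Sigma^+}\
  \sup_{\Psi^-\in(E^-)^K}\E\big(a,g(\Psi^++\Psi^-)\big).
\end{equation}
A \emph{solution} of \eqref{minmax} is a triplet in which $(a,\Psi^+)$
attains the infimum and $\Psi^-$ attains the corresponding supremum.

Two things prevent us from taking weak limits in \eqref{minmax}: $\Sigma^+$
is not weakly closed, and $g$ is not weakly continuous. To get rid of $g$, we
take as a variable the negative part of the orbitals \emph{after}
normalization. Let
\[
  \B^-=\{Y\in(E^-)^K:\Gram Y<1\},\qquad A_Y=(1-\Gram Y)^{1/2}.
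\]
If $Y=(1+\Gram\Psi^-)^{-1/2}\Psi^-$, then $A_Y=(1+\Gram\Psi^-)^{-1/2}$. Thus
$\Psi^-\mapsto Y$ is a bijection from $(E^-)^K$ onto $\B^-$, with inverse
$Y\mapsto A_Y^{-1}Y$, and
\[
  g(X+\Psi^-)=A_YX+Y\qquad\text{for all }X\in\Sigma^+ .
\]
For a single orbital, these are the coordinates used by Nolasco \cite{Nol20}
and by Coti Zelati and Nolasco \cite{CN23}. What matters here is that
$A_YX+Y$ is \emph{affine} in $X$.

We now subtract the rest mass, as in \cite{Ser22}. For any $X\in(E^+)^K$ and
$Y\in\B^-$, let
\begin{gather*}
  J(a,X,Y)=\E(a,\Psi)-c^2\ip\Psi{\Gamma_a\Psi}\quad\text{with }\Psi=A_YX+Y,\\
  F_c(a,X)=\sup_{Y\in\B^-}J(a,X,Y).
\end{gather*}
Since $\ip\Psi{\Gamma_a\Psi}=N$ on $\Sigma$, the supremum in \eqref{minmax}
equals $Nc^2+F_c(a,\Psi^+)$. Following \cite{LS77}, we replace $\Sigma^+$ by
a larger set, and consider
\begin{equation}\label{relaxed}
  e_c=\inf_{S_\gamma\times\B_c^+}F_c,\qquad
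  \B_c^+=\{X\in(E^+)^K:\Gram X\le1\}.
\end{equation}
For $X=(\chi_1,\dots,\chi_K)$, the constraint means that
$\norm{\sum z_j\chi_j}\le|z|$ for all $z\in\C^K$. Hence $\B_c^+$ is convex
and weakly closed.

As a supremum of weakly lower semicontinuous functions, $F_c$ is weakly lower
semicontinuous, and \eqref{relaxed} has a minimizer. This requires no
information on the maximizing $Y$. All the remaining work is done at an exact
minimizer, where we show that $\Gram X=1$. The constraint
$\Gamma_a\ge\gamma$ is then removed as in \cite{Lev13}, by letting
$c\to\infty$.

\section{Results}

The following statements contain Theorems 1 and 2 and Corollary 1 of
\cite{Lev13}.

\begin{theorem}[Existence at fixed $\gamma$]\label{thm1}
  Let $N<Z+1$. There exist $K_1,K_2>0$ such that, for $c$ large, the problem
  \eqref{minmax} has a solution. For every solution
  $(a_*,\Psi_*^+,\Psi_*^-)$, the orbitals
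  $\Psi_*=g(\Psi_*^++\Psi_*^-)\in\Sigma$ satisfy
  $H_{a_*,\Psi_*}\Psi_*=\Lambda_*\Psi_*$, with $\Lambda_*$ Hermitian and
  \begin{equation}\label{multipliers}
    (c^2-K_1)\Gamma_{a_*}\le\Lambda_*\le(c^2-K_2)\Gamma_{a_*}.
  \end{equation}
  If $\Gamma_{a_*}>\gamma$, we also have
  $\mathcal H_{\Psi_*}a_*=I_{c,\gamma}a_*$.
\end{theorem}

\begin{remark}
  As in \cite{Lev13}, the proof shows that the supremum in \eqref{minmax} is
  attained at a unique point whenever $\E(a,\Psi^+)\le Nc^2$. The other pairs
  $(a,\Psi^+)$ play no role, because $I_{c,\gamma}\le Nc^2$.
\end{remark}

\begin{theorem}[Nonrelativistic limit]\label{thm2}
  Let $N<Z+1$.
  \begin{enumerate}
  \item[(i)] We have $I_{c,\gamma}=Nc^2+I^K_\gamma+o(1)$ as $c\to\infty$. If
    $c_n\to\infty$ and $(a_n,\Psi_n)$ is given by Theorem~\ref{thm1} for
    $c=c_n$, then along a subsequence $a_n\to a$ and $\Psi_n\to\binom\Phi0$
    in $H^1$, where $(a,\Phi)$ is a minimizer for $I^K_\gamma$.
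  \item[(ii)] Assume $I^K<I^{K-1}$. Then $I^K$ is attained, and the infimum
    $\gamma_0$ of the occupation numbers of all its minimizers is positive.
    If $\gamma<\gamma_0$, then $I^K_\gamma=I^K$, and the limit in (i) is a
    minimizer for $I^K$.
  \end{enumerate}
\end{theorem}

In case (ii), every such limit has $\Gamma_a\ge\gamma_0>\gamma$. The
inequality $\Gamma_{a_n}>\gamma$ therefore cannot fail along a sequence
$c_n\to\infty$, and we deduce:

\begin{corollary}
  Let $N<Z+1$, $I^K<I^{K-1}$ and $0<\gamma<\gamma_0$. For $c$ large, the pair
  $(a_*,\Psi_*)$ satisfies $\Gamma_{a_*}>\gamma$ and solves the MCDF
  equations \eqref{DF1}--\eqref{DF2}.
\end{corollary}

The hypothesis $I^K<I^{K-1}$ is that of \cite{Lev13}; see \cite{Fri03b} for
its range of validity.

To prove Theorem~\ref{thm1}, we solve the relaxed problem in
Proposition~\ref{prop:exist}, study the maximization over $Y$ in
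Proposition~\ref{prop:max}, and recover orthonormality in
Proposition~\ref{prop:sat}. The last of these also applies at $c=\infty$,
where it provides the compactness needed for Theorem~\ref{thm2}.

\section{Proof of Theorem \ref{thm1}}

\subsection{The relaxed problem}

The kinetic energy
\[
  T_c=|D_c|-c^2=\frac{-\Delta}{1+\sqrt{1-\Delta/c^2}}
\]
increases with $c$ to $T_\infty=-\frac12\Delta$. Since
$T_m+m^2=m\sqrt{m^2-\Delta}$, we have the inequality between Fourier
multipliers
\begin{equation}\label{kin}
  mp\le T_c+m^2\qquad\text{for }1\le m\le c .
\end{equation}
In particular, the $c$-dependent norm $\norm X_T=\ip X{(1+T_c)X}^{1/2}$
satisfies $\norm X_E\le\norm X_T\le\norm X_{H^1}$. For $c\le\infty$ and
$\Psi\in E^K$, let
\[
  G_c(a,\Psi)=\ip\Psi{T_c\Gamma_a\Psi}+U(a,\Psi).
\]
This quantity increases with $c$ to $G_\infty(a,\Psi)$, which may be
$+\infty$. We extend \eqref{relaxed} to $c=\infty$ by taking
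$E^+=H^1(\R^3,\C^2)$, $P_\infty^+=\frac12(1+\beta)$ and
$F_\infty=G_\infty=\EHF$.

For finite $c$, the operator $D_c-c^2$ equals $T_c$ on $E^+$ and
$-(T_c+2c^2)$ on $E^-$. This gives two expressions for $J$:
\begin{align}
  J(a,X,Y)&=G_c(a,A_YX+Y)-2\ip Y{|D_c|\Gamma_aY}\label{J1}\\
  &=R(a,X,Y)-q(a,Y),\label{J2}
\end{align}
where
\begin{align*}
  R(a,X,Y)&=\ip{A_YX}{T_c\Gamma_aA_YX}+U(a,A_YX+Y),\\
  q(a,Y)&=\ip Y{(T_c+2c^2)\Gamma_aY}.
\end{align*}
The choice $Y=0$ shows that $F_c\ge G_c$, and \eqref{kin} with $m=c$ gives
\begin{equation}\label{q}
  q(a,Y)\ge\gamma c\norm Y_E^2\qquad(a\in S_\gamma).
\end{equation}

On $S_\gamma\times\B_c^+$, \eqref{Ubound} and \eqref{kin} give
$|U(a,X)|\le\frac Cm\norm X_T^2+Cm$. Fixing $m$ large, we get
$G_c(a,X)\ge\frac\gamma2\norm X_T^2-C$ for all $c\ge m$. We can therefore
fix a constant $M$ such that, for $c$ large or infinite,
\begin{equation}\label{M}
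  (a,X)\in S_\gamma\times\B_c^+\ \text{ and }\ G_c(a,X)\le1
  \quad\Longrightarrow\quad\norm X_T<M .
\end{equation}

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
  Let $c$ be large and finite. If $a_n\to a$ in $S$ and
  $\Psi_n\rightharpoonup\Psi$ in $E^K$, then
  $G_c(a,\Psi)\le\liminf G_c(a_n,\Psi_n)$.
\end{lemma}

\begin{proof}
  Since $\Psi_n$ is bounded, we may replace $a_n$ by $a$. By Rellich's
  theorem we may assume that $\Psi_n\to\Psi$ almost everywhere, and Fatou's
  lemma takes care of the repulsion \eqref{squares}. The rest of $G_c$ is the
  sum of $\tau(u)=\ip u{(T_c+V)u}$ over the components $u$ of
  $\Gamma_a^{1/2}\Psi$. If $u_n\rightharpoonup u$ in $E$, then
  $\tau(u_n)=\tau(u)+\tau(u_n-u)+o(1)$. It is thus enough to prove that
  $\liminf\tau(u_n)\ge0$ when $u_n\rightharpoonup0$.

  Take $m=1+8Z$ and $c\ge m$, and write $u_n=u_n'+u_n''$ with
  $u_n'=\mathbf 1_{\{p\le2m\}}u_n$. By \eqref{kin}, $T_c\ge mp/2\ge4Zp$ where
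  $p>2m$. By \eqref{coulomb}, it follows that
  $2\ip{u_n''}{|V|u_n''}\le\ip{u_n}{T_cu_n}$, and therefore
  \[
    \tau(u_n)\ge-2\ip{u_n'}{|V|u_n'}
    =-2\int\!\!\int\frac{|u_n'(x)|^2}{|x-y|}\,dx\,d\mu(y).
  \]
  Now $u_n'\rightharpoonup0$ in $H^1$. For every $r>0$, Hardy's inequality
  bounds the inner integral by
  $2\norm{\nabla u_n'}\norm{u_n'}_{L^2(B(y,r))}+\norm{u_n'}^2/r$. That
  integral is thus uniformly bounded, and it tends to zero for each $y$ by
  Rellich's theorem. We conclude by dominated convergence.
\end{proof}

\begin{proposition}[Existence of a relaxed minimizer]\label{prop:exist}
  For $c$ large and finite, $e_c\le0$ and $e_c$ is attained.
\end{proposition}

\begin{proof}
  By \eqref{Ubound}, \eqref{J2} and \eqref{q},
  $J(a,0,Y)\le(C-\gamma c)\norm Y_E^2\le0$, so $e_c\le0$. By \eqref{M}, a
  minimizing sequence has a subsequence such that $a_n\to a\in S_\gamma$ and
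  $X_n\rightharpoonup X\in\B_c^+$ in $E^K$. For each fixed $Y\in\B^-$,
  \eqref{J1} and Lemma~\ref{lem:lsc} give
  \[
    J(a,X,Y)\le\liminf J(a_n,X_n,Y)\le\lim F_c(a_n,X_n)=e_c .
  \]
  Taking the supremum over $Y$, we obtain $F_c(a,X)\le e_c$.
\end{proof}

Note that $e_\infty\le G_\infty(a,0)=0$ as well. By \eqref{M}, every minimizer
of \eqref{relaxed} satisfies $\norm X_T<M$, for $c$ large or infinite.

\subsection{The reduced functional}

We next show that $F_c$ is close to $G_c$ in $C^2$. The concavity on which
this rests is that of \cite{ES99,Lev13}. In our coordinates it can be read
off from \eqref{J2} and \eqref{q}. Primes denote derivatives in $X$, and
norms of derivatives are computed with $\norm\cdot_T$ for $X$ and
$\norm\cdot_E$ for $Y$.

\begin{proposition}[Maximization over $Y$]\label{prop:max}
  Let $c$ be large and finite, $a\in S_\gamma$, and $X\in(E^+)^K$ with
  $\norm X_T<M$. Then $J(a,X,\cdot)$ has a unique maximizer $h(a,X)$ in
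  $\B^-$. The maps $h$ and $F_c$ are smooth in $X$, and smooth in $(a,X)$
  where $\Gamma_a>\gamma$. At $(a,X)$ we have $\norm h_E<\frac12$ and
  \begin{equation}\label{close}
    \norm h_E+|F_c-G_c|+\norm{F_c'-G_c'}+\norm{F_c''-G_c''}\le\frac Cc .
  \end{equation}
\end{proposition}

\begin{proof}
  On $\B^-$ we have $0<A_Y\le1$ and $\norm Y^2\le K$, so
  $|R|\le C(1+\norm Y_E^2)$ by \eqref{Ubound}. Hence
  \[
    J(a,X,Y)-J(a,X,0)\le C-(\gamma c-C)\norm Y_E^2 ,
  \]
  which is negative when $\norm Y_E\ge\frac12$ and $c$ is large.

  On the ball $\norm Y_E\le\frac12$ we have $\Gram Y\le\frac14$, so
  $Y\mapsto A_Y$ is smooth with bounded derivatives. Moreover $R$ is a
  polynomial in $(A_Y,X,Y)$, whose multilinear terms are bounded in our norms
  uniformly in $a$ and $c$. All derivatives of $R$ in $(X,Y)$ of order at
  most three are therefore bounded by $C$ on this ball. By \eqref{q}, for $c$
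  large,
  \begin{equation}\label{concave}
    \partial_Y^2J[\Xi,\Xi]\le(C-2\gamma c)\norm\Xi_E^2
    \le-\gamma c\norm\Xi_E^2 .
  \end{equation}
  Being continuous and strongly concave, $J(a,X,\cdot)$ has a unique
  maximizer $h$ in the closed ball. By the first paragraph, $h$ is an
  interior point, and is the unique maximizer in $\B^-$. It is the only zero
  of $\partial_YJ$ in the ball, so it is smooth by \eqref{concave} and the
  implicit function theorem.

  The identity $\partial_YJ[h]=0$ reads $2q(a,h)=\partial_YR[h]$, whence
  $\norm h_E\le C/c$. Differentiating $\partial_YJ=0$ in $X$ gives
  $(\partial_Y^2J)\,h'=-\partial_X\partial_YR$, whence $\norm{h'}\le C/c$ by
  \eqref{concave}. Finally, with $R$ and its derivatives evaluated at
  $(a,X,h)$,
  \[
    G_c\le F_c\le R,\qquad F_c'=\partial_XR,\qquad
    F_c''=\partial_X^2R+(\partial_Y\partial_XR)\,h' .
  \]
  Since $G_c(a,X)=R(a,X,0)$, the mean value theorem in $Y$ yields
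  \eqref{close}.
\end{proof}

\subsection{Orthonormality of the minimizers}

We show that, at a minimizer, scaling up any one combination of the orbitals
would lower the energy at a definite rate. As in \cite{LS77,Lio87,Lew04}, we
use a spread-out radial function, which feels a net attractive charge close
to $Z-(N-1)$.

\begin{proposition}[Saturation of the constraint]\label{prop:sat}
  There exists $\kappa>0$ such that, for $c$ large or $c=\infty$, every
  minimizer $(a,X)$ of \eqref{relaxed} satisfies
  \begin{equation}\label{rate}
    F_c'(a,X)[vv^*X]\le-\kappa\qquad\text{for all unit vectors }v\in\C^K ,
  \end{equation}
  and $\Gram X=1$.
\end{proposition}

\begin{proof}
  \textbf{Step 1: test functions.} If $u$ is radial, Newton's theorem states
  that
  \begin{equation}\label{newton}
    \int\frac{|u(x)|^2}{|x-y|}\,dx=\int\frac{|u(x)|^2}{\max(|x|,|y|)}\,dx .
  \end{equation}
  Choose a $(K+1)$-dimensional space of smooth radial two-spinors supported
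  in $\{1\le|x|\le2\}$, and let $L$ be its dilation by a factor $\lambda$.
  For $\lambda$ large, $\mu(B(0,\lambda))>N-1$, and by \eqref{newton} every
  $u\in L$ with $\norm u=1$ satisfies
  \begin{equation}\label{test}
    \Big\langle u,\Big(-\frac\Delta2+V+\frac{N-1}{|x|}\Big)u\Big\rangle
    \le\frac C{\lambda^2}-\frac{\mu(B(0,\lambda))-(N-1)}{2\lambda}=:-\delta .
  \end{equation}
  We fix $\lambda$ so that $\delta>0$, and set $\kappa=\gamma\delta$.

  \smallskip\noindent
  \textbf{Step 2: second variation of $G_c$.} Write
  $X=(\chi_1,\dots,\chi_K)$. Pick $u\in L$ of norm one and orthogonal to all
  the $\chi_j$, and let $vu=(v_1u,\dots,v_Ku)$. When $X$ is replaced by
  $X+t\,vu$, the function $\sum_{j,l}b_{jl\bk}\,\chi_j\otimes\chi_l$ in
  \eqref{squares} changes by
  \[
    t\,(u\otimes w_{\bk}-w_{\bk}\otimes u),\qquad
    w_{\bk}=\sum_{j,l}b_{jl\bk}\,v_j\chi_l .
  \]
  There is no term in $t^2$, because $b$ is antisymmetric. The Coulomb kernel
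  is positive definite, so we may drop the exchange term and then apply
  \eqref{newton}:
  \[
    \iint\frac{|u\otimes w_{\bk}-w_{\bk}\otimes u|^2}{|x-y|}
    \le2\iint\frac{|u(x)|^2|w_{\bk}(y)|^2}{|x-y|}
    \le2\norm{w_{\bk}}^2\ip u{|x|^{-1}u}.
  \]
  Since $\Gram X\le1$,
  \[
    N\sum_{\bk}\norm{w_{\bk}}^2
    \le N\sum_{l,\bk}\Big|\sum_jb_{jl\bk}v_j\Big|^2=v^*\Gamma_av .
  \]
  Adding the one-body terms, and using $T_c\le-\frac12\Delta$ and
  \eqref{test}, we find
  \begin{equation}\label{hess}
    \frac12G_c''(a,X)[vu,vu]\le(v^*\Gamma_av)
    \Big\langle u,\Big(T_c+V+\frac{N-1}{|x|}\Big)u\Big\rangle\le-\kappa .
  \end{equation}

  \smallskip\noindent
  \textbf{Step 3: an admissible curve.} The function $u^+=P_c^+u$ is still
  orthogonal to the $\chi_j$, which lie in $E^+$, and $\norm{u^+}\le1$. As $L$
  is a fixed finite-dimensional space, $\norm{u^+-u}_{H^1}\to0$ uniformly in
  $u$ when $c\to\infty$. The form $G_c''(a,X)$ on $E^K$ is bounded by $C$ in
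  the norm $\norm\cdot_T$. Hence \eqref{close} and \eqref{hess} give, for $c$
  large,
  \[
    F_c''(a,X)[vu^+,vu^+]\le-\kappa .
  \]
  For $c=\infty$ this follows from \eqref{hess} alone. Let $Q=vv^*$, and
  \[
    X(t)=B_tX+(\sin t)\,vu^+,\qquad B_t=1-Q+(\cos t)Q .
  \]
  Then $\Gram X(t)\le B_t^2+(\sin^2t)Q=1$, so $X(t)\in\B_c^+$. By minimality,
  \[
    0\le\frac{d^2}{dt^2}F_c(a,X(t))\Big|_{t=0}
    =F_c''(a,X)[vu^+,vu^+]-F_c'(a,X)[QX],
  \]
  which proves \eqref{rate}.

  If $v$ were an eigenvector of $\Gram X$ with eigenvalue less than $1$, then
  $X+tQX$ would belong to $\B_c^+$ for small $t>0$. By \eqref{rate}, it would
  have a lower energy than $X$. Thus $\Gram X=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By Propositions \ref{prop:exist} and \ref{prop:sat}, the problem
\eqref{relaxed} has minimizers, and they all lie in $S_\gamma\times\Sigma^+$.
Therefore
\begin{equation}\label{equal}
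  I_{c,\gamma}=Nc^2+e_c .
\end{equation}
By Proposition~\ref{prop:max}, solutions of \eqref{minmax} exist. In our
coordinates they are exactly the triplets $(a,X,Y)$ where $(a,X)$ minimizes
\eqref{relaxed} and $Y=h(a,X)$. Fix one, and let $A=A_Y$ and $\Psi=AX+Y$.

At this point $\partial_YJ=0$, and $\partial_XJ=F_c'$ vanishes on the tangent
space of $\Sigma^+$. So $(X,Y)$ is a critical point of $J(a,\cdot,\cdot)$ on
$\Sigma^+\times\B^-$. The map $(X,Y)\mapsto A_YX+Y$ is a diffeomorphism from
this manifold onto the open subset $\{\Gram P_c^-\Psi<1\}$ of $\Sigma$, with
inverse $Y=P_c^-\Psi$, $X=A_Y^{-1}P_c^+\Psi$. Hence $\Psi$ is a critical
point of $\E(a,\cdot)$ on $\Sigma$, that is, $H_{a,\Psi}\Psi=\Lambda\Psi$ with
$\Lambda$ Hermitian.

Let $\widetilde\Lambda=\Lambda-c^2\Gamma_a$. Since $E^+\perp E^-$ and
$\Gram X=1$, for every unit vector $v$ we have
\[
  F_c'(a,X)[vv^*X]=\partial_XJ[vv^*X]
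  =2\re\ip{Avv^*X}{\widetilde\Lambda\Psi}=2\,v^*A\widetilde\Lambda Av .
\]
By \eqref{close} and \eqref{rate}, the left side lies between $-C$ and
$-\kappa$. Thus $-CA^{-2}\le2\widetilde\Lambda\le-\kappa A^{-2}$. As
$1\le A^{-2}\le\frac43$ and $\gamma\le\Gamma_a\le1$, this gives
\eqref{multipliers} with $K_1=C/\gamma$ and $K_2=\kappa/2$.

Finally, suppose that $\Gamma_a>\gamma$. Then $a$ is a local minimizer of
$F_c(\cdot,X)$ on $S$, and $\partial_aF_c=\partial_aJ$ because
$\partial_YJ=0$. So $a$ is a critical point on $S$ of
$a\mapsto J(a,X,Y)=a^*\mathcal H_\Psi a-Nc^2$. It is therefore an eigenvector
of $\mathcal H_\Psi$, with eigenvalue $\E(a,\Psi)=I_{c,\gamma}$.\qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Nonrelativistic limit}

We prove part (i). Write $\Psi_n=A_{Y_n}X_n+Y_n$, where $(a_n,X_n)$ minimizes
\eqref{relaxed} for $c=c_n$ and $Y_n=h(a_n,X_n)$.

\smallskip\noindent
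\textbf{Step 1: upper bound on the energy.} Let
$(a,\Phi)\in S_\gamma\times\B_\infty^+$ with $G_\infty(a,\Phi)<1$. Then
$P_c^+\Phi\in\B_c^+$, and since $P_c^+\Phi\to\Phi$ in $H^1$,
\[
  G_c(a,P_c^+\Phi)\le G_\infty(a,P_c^+\Phi)\longrightarrow G_\infty(a,\Phi).
\]
By \eqref{M} and \eqref{close},
$e_c\le F_c(a,P_c^+\Phi)\le G_\infty(a,\Phi)+o(1)$. As $e_\infty\le0$, taking
the infimum over such pairs gives $\limsup_{c\to\infty}e_c\le e_\infty$.

\smallskip\noindent
\textbf{Step 2: convergence in $L^2$.} Since $\norm{X_n}_E<M$, along a
subsequence $a_n\to a\in S_\gamma$ and $X_n\rightharpoonup\Phi$ in $E^K$, with
$\Gram\Phi\le1$. Passing to the weak limit in $X_n=P_{c_n}^+X_n$ shows that
the lower components of $\Phi$ vanish. For $m$ large and fixed, we have
$G_m\le G_{c_n}\le F_{c_n}$ once $c_n\ge m$, so Lemma~\ref{lem:lsc} gives
\[
  G_m(a,\Phi)\le\liminf G_m(a_n,X_n)\le\liminf e_{c_n}.
\]
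Let $m\to\infty$. By monotone convergence and Step 1, $\Phi\in H^1$ and
\[
  e_\infty\le G_\infty(a,\Phi)\le\liminf e_{c_n}
  \le\limsup e_{c_n}\le e_\infty .
\]
Thus $(a,\Phi)$ minimizes \eqref{relaxed} for $c=\infty$, and
Proposition~\ref{prop:sat} gives $\Gram\Phi=1$. It follows that
$e_\infty=I^K_\gamma$ and that $(a,\Phi)$ is a minimizer for $I^K_\gamma$. The
sequence $c_n$ was arbitrary, so \eqref{equal} yields
$I_{c,\gamma}-Nc^2\to I^K_\gamma$.

Moreover $\norm{X_n}^2=K=\norm\Phi^2$, so $X_n\to\Phi$ in $L^2$. Since
$\norm{Y_n}_E\le C/c_n$, we also have $\Psi_n\to\Phi$ in $L^2$.

\smallskip\noindent
\textbf{Step 3: convergence in $H^1$.} Equation \eqref{DF1} can be written as
\begin{equation}\label{eqn}
  (D_{c_n}-c_n^2)\Psi_n=L_n\Psi_n,\qquad
  L_n=\Gamma_{a_n}^{-1}(\Lambda_n-c_n^2\Gamma_{a_n}-2W_{a_n,\Psi_n})-V .
\end{equation}
For $s=\frac12$ and $s=1$, we have $\norm{L_n}_{H^s\to H^{s-1}}\le C$ by
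\eqref{coulomb} and \eqref{multipliers}, while
$\norm{D_c^{-1}}_{H^{s-1}\to H^s}\le1/c$. For $n$ large, the Neumann series
therefore inverts $1-D_{c_n}^{-1}L_n$ on both $H^{1/2}$ and $H^1$. As
$(1-D_{c_n}^{-1}L_n)\Psi_n=c_n^2D_{c_n}^{-1}\Psi_n$ belongs to $H^1$, so does
$\Psi_n$.

Since $|D_c-c^2|\ge T_c$ as Fourier multipliers, \eqref{eqn} gives
$\norm{T_{c_n}\Psi_n}\le C\norm{\Psi_n}_{H^1}$. On the other hand,
\eqref{kin} implies
\begin{equation}\label{interp}
  \norm\Xi_{H^1}\le\frac1m\norm{T_m\Xi}+m\norm\Xi
  \qquad(\Xi\in H^1,\ m\ge1).
\end{equation}
Taking $\Xi=\Psi_n$ with $m$ large and fixed, and using $T_m\le T_{c_n}$, we
obtain $\norm{T_{c_n}\Psi_n}\le C$. Taking next $\Xi=\Psi_n-\Psi_k$ with $m$
arbitrary, we deduce from Step 2 that
\[
  \limsup_{n,k\to\infty}\norm{\Psi_n-\Psi_k}_{H^1}\le\frac{2C}m .
\]
So $\Psi_n$ is a Cauchy sequence in $H^1$, and part (i) is proved.\qed

\subsection{Occupation numbers}

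Part (ii) is a fact about the nonrelativistic problem, which \cite{Lev13}
takes from \cite{Lew04}. We include a proof for completeness.

\begin{lemma}[No vanishing occupation number]\label{lem:occ}
  If $I^K<I^{K-1}$, then along every minimizing sequence for $I^K$ the
  smallest occupation number has a positive lower limit.
\end{lemma}

\begin{proof}
  If $K=N$, then $\Gamma_a=1$. Let $K>N$, let $(a,\Phi)$ be a term of the
  sequence, $\psi$ its wave function and $\eps$ its smallest occupation
  number. We have
  $\EHF(a,\Phi)=\frac12\norm{\nabla\psi}^2+\ip\psi{\mathcal V\psi}$, where
  $\mathcal V$ is the total Coulomb potential on $\R^{3N}$. By Hardy's
  inequality, $\norm{\mathcal Vf}\le C\norm{\nabla f}$ for all $f\in H^1$. In
  particular $\norm{\nabla\psi}\le C$ as soon as $\EHF(a,\Phi)\le I^K+1$.

  After a unitary change of the orbitals and of the coefficients which leaves
  $\psi$ unchanged, $\Gamma_a$ is diagonal and $(\Gamma_a)_{KK}=\eps$. Define
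  $a'$ and $\psi'$ by deleting the determinants that contain the last
  orbital, so that $\norm{\psi-\psi'}^2=\eps$ and $\norm{\psi'}^2=1-\eps$. For
  $v\in\C^K$,
  \[
    v^*\Gamma_{a'}v\le N\sum_{\bk}\Big|\sum_{j<K}b_{j\bk}v_j\Big|^2
    =\sum_{j<K}(\Gamma_a)_{jj}|v_j|^2\le v^*\Gamma_av .
  \]
  Hence $\norm{\nabla\psi'}^2=\ip\Phi{-\Delta\,\Gamma_{a'}\Phi}
  \le\norm{\nabla\psi}^2$. The potential energies of $\psi$ and $\psi'$ differ
  by at most
  $\norm{\psi-\psi'}(\norm{\mathcal V\psi}+\norm{\mathcal V\psi'})
  \le C\sqrt\eps$. Since $\psi'$ uses only $K-1$ orbitals,
  \[
    (1-\eps)I^{K-1}\le\EHF(a,\Phi)+C\sqrt\eps .
  \]
  If $\eps\to0$ along a subsequence, then $I^{K-1}\le I^K$, a contradiction.
\end{proof}

By Lemma~\ref{lem:occ}, a minimizing sequence for $I^K$ eventually has
$a_n\in S_{\gamma_1}$ for some $\gamma_1>0$. Thus $I^K=I^K_{\gamma_1}$, which
is attained by part (i). The lemma also applies to any sequence of
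minimizers, so $\gamma_0>0$. For $\gamma<\gamma_0$, every minimizer has
$a\in S_\gamma$, whence $I^K_\gamma=I^K$. This completes the proof of
Theorem~\ref{thm2}.\qed

\end{document}
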